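\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Perf}{Perf}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Her}{\mathcal H}
\newcommand{\Wr}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
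\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title[Lefschetz fibrations on adjoint orbits and category $\mathscr O$]{Lefschetz fibrations on adjoint orbits\\ and category $\mathscr O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every height function on a semisimple adjoint orbit we find the exact set over which it is a symplectic fibre bundle, and we show that it is a Lefschetz fibration precisely when it comes from a regular semisimple element. We then compute the Fukaya--Seidel category of every height function. In the Lefschetz case it is the derived category of the principal block of parabolic category $\mathscr O$.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and statements of results}

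The aim of this paper is to identify the symplectic fibrations that height functions define on adjoint orbits, and to compute their Fukaya--Seidel categories, in every type and rank.

Let $\fg$ be a complex semisimple Lie algebra with Cartan subalgebra $\fh$, and let $\Orb(H_0)$ be the adjoint orbit of $H_0\in\fh$. Gasparim, Grama and San Martin \cite[Thm.~2.2]{GGS} proved that $f_H(x)=\langle H,x\rangle$ is a symplectic Lefschetz fibration on $\Orb(H_0)$ when $H\in\fh_\R$ is regular. They showed that the critical points are nondegenerate and that the regular fibres are symplectic and mutually diffeomorphic. The Picard--Lefschetz theory of such functions, for $H$ regular semisimple, also occurs in Grinberg's work on nearby cycles \cite{Gr}. The Fukaya--Seidel category was computed for $\fg=\mathfrak{sl}(2,\C)$ in \cite{BBGGS}. We know of no computation for orbits of higher rank; see the survey \cite{Ga}.

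There is an expected answer. C\^ot\'e, Gammage and Hilburn \cite{CGH} record the expectation that category $\mathscr O$ of a symplectic resolution is the Fukaya--Seidel category of a holomorphic moment map, and they prove it for hypertoric varieties. Mak and Smith \cite{MS} realise certain parabolic blocks of type $A$ through Lefschetz fibrations on nilpotent slices, and Jin \cite{Jin} constructs branes for tilting sheaves on flag manifolds. For a Morse function on a closed manifold, Giroux \cite{Gi} constructs a Lefschetz fibration on the cotangent bundle. A link between such fibrations and sheaves constructible along unstable manifolds was suggested by Seidel; see \cite{Jo}.

We work with the symplectic form of \cite{GGS} and make no assumption on $H$. Assume, without loss of generality, that $H_0$ has a nonzero component in each simple ideal. Let $S\in\fh$ be conjugate to the semisimple part of $H$, and put $\Sigma(H)=\{\langle S,wH_0\rangle: w\in W\}$, where $W$ is the Weyl group. We prove the following.

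\vspace{3mm}
\noindent\textbf{Theorem \ref{thmA}.} For every $H\in\fg$, the function $f_H$ is a fibre bundle with complete symplectic parallel transport over $\C\setminus\Sigma(H)$, and it is not locally trivial near any point of $\Sigma(H)$. It is a Lefschetz fibration if and only if $H$ is regular semisimple.

\vspace{3mm}
\noindent\textbf{Theorem \ref{thmB}.} Let $P$ and $Q$ be parabolic subgroups whose Levi factors are the centralisers of $H_0$ and $S$. For every $H\in\fg$,
\[
\FS(\Orb(H_0),f_H)^{\mathrm{op}}\simeq \Sh_{(Q)}(G/P)^c,
\]
the category of compact objects among sheaves on $G/P$ that are locally constant along the $Q$-orbits.

\vspace{3mm}
\noindent\textbf{Corollary \ref{corO}.} The Fukaya--Seidel category over $\C$ of each Lefschetz fibration $f_H\colon\Orb(H_0)\to\C$ is $D^b(\mathscr O_0^{\fp})$, where $\mathscr O_0^\fp$ is the principal block of parabolic category $\mathscr O$.

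\vspace{3mm}
As in \cite{GPS2,CGH}, the Fukaya--Seidel category means the wrapped Fukaya category stopped at a fibre. We do not compare it with the directed category of vanishing cycles, and we do not identify the images of individual thimbles.

Theorem \ref{thmA} is proved in sections \ref{sec:height} and \ref{sec:top}. Section \ref{sec:pair} defines the category and reduces Theorem \ref{thmB} to real $H$ and $H_0$. In section \ref{sec:core} we deform the symplectic form to a hyperk\"ahler one and find the core of the fibre. The idea that this core is the attracting set of a $\C^*$-action is taken from the hypertoric case \cite{CGH}. Section \ref{sec:FS} concludes by applying the theorem of Ganatra, Pardon and Shende on cotangent bundles \cite{GPS2}.

\section{Height functions on adjoint orbits}\label{sec:height}

Let $G$ be the adjoint group of $\fg$ and $\langle\cdot,\cdot\rangle$ the Cartan--Killing form. Choose a compact real form $\fu$ with $\fh_\R\subset i\fu$, and let $U\subset G$ be the corresponding subgroup. Let $x\mapsto x^*$ be the antilinear map equal to $1$ on $i\fu$. Then $\Her(x,y)=\langle x,y^*\rangle$ is a Hermitian inner product, with norm $\|\cdot\|$, and the adjoint of $\ad x$ is $\ad x^*$. We write $\fz(x)$ and $Z_G(x)$ for centralisers, and $x_s$ for the semisimple part of $x$.

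Fix $H_0\in\fh$ and put $\Orb=\Orb(H_0)$ and $r=\|H_0\|$. The orbit does not see the simple ideals in which $H_0$ vanishes, so we assume throughout that there are none. Then $W\cdot H_0$ spans $\fh$. We give $\Orb$ the K\"ahler form $\Omega$ of $\Her$, which up to the sign convention is the form of \cite{GGS}.

Let $P$ be a parabolic subgroup with Levi factor $Z_G(H_0)$, let $\fn$ be the nilradical of $\fp$, and put $\F=G/P$ and $N=\dim_\C\F$. Since $P\cdot H_0=H_0+\fn$ and $G=UP$, we have
\begin{equation}\label{eq:bundle}
\Orb=G\times_P(H_0+\fn)=U\times_{U\cap P}(H_0+\fn),\qquad \|u\cdot(H_0+y)\|^2=r^2+\|y\|^2 .
\end{equation}
Thus $\pi\colon\Orb\to\F$ is an affine bundle. The function $\|x\|^2$ is proper on $\Orb$, and its only critical points are its minima $U\cdot H_0$.

For $H\in\fg$ let $f_H(x)=\langle H,x\rangle$ and
\[
\Sigma(H)=\{\langle S,H_0\rangle : S\in\fh \text{ is conjugate to } H_s\}.
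\]
This finite set depends continuously on $H$, since the adjoint quotient $\fg\to\fh/W$ is continuous.

\begin{example}
For $\mathfrak{sl}(n,\C)$, the operation $*$ is the conjugate transpose and $f_H(x)=2n\tr(Hx)$. If $a_j$ and $b_j$ are the eigenvalues of $H_0$ and $H$, then $\Sigma(H)$ consists of the numbers $2n\sum_j a_jb_{\sigma(j)}$, where $\sigma$ is a permutation.
\end{example}

\subsection{Main theorems}

A holomorphic function $f$ on $\Orb$ is a \emph{Lefschetz fibration} if it has finitely many critical points, all nondegenerate, and is trivial at infinity. The last condition means that over each bounded open disc $D$ there is a codimension zero submanifold with boundary $V\subset f^{-1}(D)$, proper over $D$, such that $f$ is a trivial smooth bundle on the closure of $f^{-1}(D)\setminus V$. As in \cite{GGS}, a fibre may contain several critical points. Regular fibres are complex submanifolds, hence symplectic.

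\begin{theorem}\label{thmA}
Let $H\in\fg$.
\begin{enumerate}
\item Over $\C\setminus\Sigma(H)$ the function $f_H$ is a submersion, and symplectic parallel transport for $\Omega$ exists along every path. Hence $f_H$ is a fibre bundle there, and its fibres are exact symplectomorphic.
\item $f_H$ is not topologically locally trivial near any point of $\Sigma(H)$.
\item $f_H$ is a Lefschetz fibration if and only if $H$ is regular semisimple. It then has $|W\cdot H_0|$ critical points.
\end{enumerate}
\end{theorem}

In Definition \ref{def:FS} we attach to $f_H$ a Liouville pair $(\Orb,F)$, where $F$ is a large compact part of a distant fibre, and a category $\FS(\Orb,f_H)$ over a commutative ring $\Bbbk$. For a parabolic subgroup $Q$, let $\Lambda_Q\subset T^*\F$ be the union of the conormal bundles of the $Q$-orbits. Let $\Sh_{(Q)}(\F)$ be the dg derived category of sheaves of $\Bbbk$-modules on $\F$ whose restrictions to the $Q$-orbits are locally constant.

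\begin{theorem}\label{thmB}
Let $H\in\fg$, let $S\in\fh$ be conjugate to $H_s$, and let $Q$ be any parabolic subgroup with Levi factor $Z_G(S)$.
\begin{enumerate}
\item If $H$ is semisimple, then $(\Orb,F)$ is deformation equivalent to a Liouville pair $(T^*\F,F')$ in which the core of $F'$ is $\partial_\infty\Lambda_Q$.
\item For every $H$ there is an equivalence $\FS(\Orb,f_H)^{\mathrm{op}}\simeq\Sh_{(Q)}(\F)^c$.
\end{enumerate}
\end{theorem}

\subsection{Singularities and normal spaces}

All the estimates of this section come from one remark on commuting elements.

\begin{lemma}\label{lem:comm}
If $x\in\Orb$ commutes with $y\in\fg$, then $\langle x,y\rangle\in\Sigma(y)$. Every element of $\Sigma(y)$ has modulus at most $r\|y\|$.
\end{lemma}

\begin{proof}
After conjugation, $x=H_0$ and $y$ lies in a Borel subalgebra of $\fz(H_0)$ containing $\fh$. The $\fh$-component $y'$ of $y$ is conjugate to $y_s$, and $\langle H_0,y\rangle=\langle H_0,y'\rangle$.

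If $y'\in\fh$ is conjugate to $y_s$, then $\|y'\|^2$ is the sum of the squared moduli of the eigenvalues of $\ad y$. By Schur's inequality this is at most $\tr(\ad y\,\ad y^*)=\|y\|^2$.
\end{proof}

The annihilator of $T_x\Orb=[\fg,x]$ for the Cartan--Killing form is $\fz(x)$. Therefore
\begin{equation}\label{eq:dist}
|df_H(x)|=\dist(H,\fz(x)).
\end{equation}
Let $x^\top$ be the orthogonal projection of $x$ to $T_x\Orb$. The normal space is $\fz(x)^*$, so Lemma \ref{lem:comm} gives $\|x-x^\top\|\le r$. Consequently
\begin{equation}\label{eq:euler}
|df_H(x^\top)-f_H(x)|\le r\|H\|,\qquad \|x\|^2-r^2\le\|x^\top\|^2\le\|x\|^2 .
\end{equation}

\begin{lemma}\label{lem:hess}
A point $x\in\Orb$ is critical for $f_H$ if and only if $[x,H]=0$. It is then nondegenerate if and only if $\ad H_s$ is invertible on $\im\ad x$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dist}. In the chart $A\mapsto e^{\ad A}x$, with $A\in\im\ad x$, the Hessian is $\langle[H,A],[B,x]\rangle$. On $\im\ad x$ the Cartan--Killing form is nondegenerate and $\ad x$ is invertible. Finally, $\ad H$ and $\ad H_s$ have the same eigenvalues on this subspace.
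\end{proof}

\subsection{Symplectomorphisms among regular fibres}

We verify Malgrange's condition. Its use to control parallel transport is standard, see \cite[\S2]{FSS} and \cite[\S2]{Je}.

\begin{proposition}\label{prop:malg}
For each compact set $\Gamma\subset\C\setminus\Sigma(H)$ there is $\delta>0$ such that $\|x\|\,|df_H(x)|\ge\delta$ on $f_H^{-1}(\Gamma)$.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq:dist}, there are $x_j\in f_H^{-1}(\Gamma)$ and $y_j\in\fz(x_j)$ with $\|x_j\|\,\|y_j-H\|\to0$. Then $y_j\to H$ and $f_H(x_j)-\langle x_j,y_j\rangle\to0$. As $\langle x_j,y_j\rangle\in\Sigma(y_j)$, the distance from $f_H(x_j)$ to $\Sigma(H)$ tends to $0$. This is a contradiction.
\end{proof}

The symplectic and Hermitian complements of $\ker df_H$ coincide. So over $\Gamma$ the horizontal lift of a unit vector has length $|df_H|^{-1}\le\|x\|/\delta$. By Gr\"onwall's inequality, horizontal lifts of paths do not escape to infinity. If $\xi$ is horizontal and $\Omega=d\lambda$, then $\mathcal L_\xi\lambda$ and $d(\lambda(\xi))$ agree on the fibres, so parallel transport is exact. This proves item (1) of Theorem \ref{thmA}.

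\subsection{Polar points}

Call $x\in\Orb$ with $\|x\|>r$ \emph{polar} for $H$ if $df_H=\nu\,\Her(\cdot,x)$ on $T_x\Orb$ for some $\nu\in\C$. At the other points with $\|x\|>r$, the map $(f_H,\|x\|)$ is a submersion. In the region $\|x\|>r$, the polar points on a regular fibre are the critical points of $\|x\|^2$ on that fibre. Evaluating on $x^\top$ and using \eqref{eq:euler}, we find that at a polar point
\begin{equation}\label{eq:polar}
\bigl|\,\nu\|x^\top\|^2-f_H(x)\bigr|\le r\|H\|,\qquad |df_H(x)|\le\frac{|f_H(x)|+r\|H\|}{\sqrt{\|x\|^2-r^2}} .
\end{equation}

\begin{lemma}\label{lem:slice}
Let $S_0\in\fh$ and $\fl=\fz(S_0)$. There are $\eta,C>0$, independent of $H_0$, with the following property. Suppose that $H\in\fl$, $\|H-S_0\|<\eta$, $x\in\Orb$ and $|df_H(x)|<\eta$. Then $x=e^{\ad A}x'$ with $x'\in\Orb\cap\fl$ and $\|A\|\le C|df_H(x)|$. Moreover, for $S$ in the centre of $\fl$,
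\[
\dist(f_S(x),\Sigma(S))\le C\,\|S\|\,\|x\|\,|df_H(x)|^2 .
\]
\end{lemma}

\begin{proof}
The map $\fl^\perp\times\fl\to\fg$, $(A,y')\mapsto e^{\ad A}y'$, is a local diffeomorphism at $(0,S_0)$ and is the identity on $0\times\fl$. Let $y\in\fz(x)$ be the point nearest to $H$. By \eqref{eq:dist}, for small $\eta$ we can write $y=e^{\ad A}y'$ with $y'$ near $S_0$ and $\|A\|\le C\|y-H\|=C|df_H(x)|$.

Since $\ad y'$ preserves $\fl^\perp$ and is invertible on it, $\fz(y')\subset\fl$. Hence $x'=e^{-\ad A}x\in\fl$. Now $f_S(x')\in\Sigma(S)$ by Lemma \ref{lem:comm}, and $\langle S,[A,x']\rangle=\langle[x',S],A\rangle=0$. So $f_S(x)-f_S(x')=O(\|S\|\,\|A\|^2\|x\|)$.
\end{proof}

\begin{proposition}\label{prop:lef}
If $H$ is regular semisimple, then $f_H$ is a Lefschetz fibration with $|W\cdot H_0|$ critical points.
\end{proposition}

\begin{proof}
We may assume that $H\in\fh$. By Lemma \ref{lem:hess} the critical set is $\Orb\cap\fh=W\cdot H_0$, and it is nondegenerate. Lemma \ref{lem:slice}, with $S_0=H$ and $\fl=\fh$, shows that $|df_H|\ge\eta$ outside a compact set. By \eqref{eq:polar}, the polar points over a bounded disc $D$ have norm less than some $R>r$. Then $(f_H,\|x\|)$ is a proper submersion over $D\times[R,\infty)$, hence a trivial bundle. Take $V=f_H^{-1}(D)\cap\{\|x\|\le R\}$.
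\end{proof}

\section{Topology of the fibres}\label{sec:top}

We extend to all $H$ the description of the fibres given in \cite[\S\S3--4]{GGS}. The function $f_H$ is affine on each fibre of $\pi$. Since $\fn$ is the annihilator of $\fp$, it is constant on $\pi^{-1}(gP)$ exactly when $gP$ lies in the projective variety
\[
\F^H=\{gP: H\in g\cdot\fp\}.
\]
Let $\mathfrak b$ be a Borel subalgebra with $\fh\subset\mathfrak b\subset\fp$. If $gP\in\F^H$, we can choose $g$ so that $g^{-1}\cdot H\in\mathfrak b$. The constant value is then $\langle S,H_0\rangle$, where $S$ is the $\fh$-component of $g^{-1}\cdot H$, so it lies in $\Sigma(H)$. Every $S\in\fh$ conjugate to $H_s$ occurs: conjugate $H$ so that $H_s=S$, and then use $Z_G(S)$ to move the nilpotent part into $[\mathfrak b,\mathfrak b]$. Sorting by the value, we obtain a partition into nonempty closed sets
\[
\F^H=\bigsqcup_{\delta\in\Sigma(H)}\F^H_\delta .
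\]

\begin{proposition}\label{prop:top}
Every fibre of $f_H$ is a union of complex affine subspaces of $\fg$. If $c\notin\Sigma(H)$, then $f_H^{-1}(c)$ is an affine bundle over $\F\setminus\F^H$. If moreover $D$ is an open disc containing $c$, then
\[
H^j\bigl(f_H^{-1}(D),f_H^{-1}(c)\bigr)\cong\bigoplus_{\delta\in D\cap\Sigma(H)}H_{2N-j}(\F^H_\delta).
\]
\end{proposition}

\begin{proof}
The first two claims follow from the discussion above. The open set $f_H^{-1}(D)$ meets each fibre of $\pi$ in a convex set, and its image is $\F\setminus\bigcup_{\delta\notin D}\F^H_\delta$. A partition of unity gives a section over this image, and $f_H^{-1}(D)$ deformation retracts to it. The formula now follows from excision and duality in $\F$.
\end{proof}

For $j=2N$ the group is nonzero whenever $D$ meets $\Sigma(H)$. This proves item (2) of Theorem \ref{thmA}. Item (3) follows from Proposition \ref{prop:lef} and its converse.

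\begin{proposition}
If $f_H$ is a Lefschetz fibration, then $H$ is regular semisimple.
\end{proposition}

\begin{proof}
We may assume that $H=S+E$ is the Jordan decomposition, with $S\in\fh$. Let $k$ be the number of critical points, and take $D\supset\Sigma(H)$. By Picard--Lefschetz theory \cite[\S5]{La}, the group $H^{2N}(f_H^{-1}(D),f_H^{-1}(c))$ has rank $k$. So $\F^H$ has $k$ connected components.

We have $\F^H\subset\F^S$. Each component of $\F^S$ is projective and stable under $\exp(\C E)$, so it meets $\F^H$ by Borel's fixed point theorem. Hence $\F^S$ has at most $k$ components.

At a critical point $x$, the map $\ad S$ is invertible on $\im\ad x$ by Lemma \ref{lem:hess}. This gives $\fh\subset\fz(S)\subset\fz(x)$, so $x\in W\cdot H_0$. It also shows that $\pi(x)$ is an isolated point of $\F^S$. Since $\pi$ is injective on $W\cdot H_0$, the set $\F^S$ has at least $k$ isolated points. Therefore $\F^S$ is finite.

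The connected group $Z_G(S)$ then fixes each point $wP$. If a root $\alpha$ vanished on $S$, we would have $\fg_{\pm\alpha}\subset w\fp$, and so $\alpha(wH_0)=0$, for all $w\in W$. This is impossible because $W\cdot H_0$ spans $\fh$. So $S$ is regular and $E=0$.
\end{proof}

\section{The fibre at infinity}\label{sec:pair}

\subsection{Liouville pairs}

A \emph{Liouville pair} $(X,F)$ is a Liouville manifold $X$ together with a hypersurface with boundary $F\subset\partial_\infty X$ on which some contact form restricts to the form of a Liouville domain. The \emph{core} of $F$ is the set of points that the Liouville flow of $F$ never carries out of $F$. For a closed set $\mathfrak f\subset\partial_\infty X$, let $\Wr(X,\mathfrak f)$ be the wrapped Fukaya category stopped at $\mathfrak f$. Let $\Perf$ denote the idempotent-completed pretriangulated closure. We use three results of Ganatra, Pardon and Shende.

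\begin{enumerate}
\item[(W1)] A deformation of Liouville pairs induces an equivalence of the categories $\Wr(X,F)$. Moreover, $\Wr(X,F)\simeq\Wr(X,\operatorname{core}F)$ \cite[\S1.1]{GPS1}.
\item[(W2)] Let $\dim X=2n+2$ and $\mathfrak f\subset\mathfrak f'$. If $\mathfrak f'\setminus\mathfrak f$ lies in the smooth image of a second countable manifold of dimension less than $n$, then $\Wr(X,\mathfrak f')\simeq\Wr(X,\mathfrak f)$. This is stop removal \cite[Thm.~1.20]{GPS1} when there are no linking discs.
\item[(W3)] If $M$ is a real analytic manifold and $\Lambda\subset\partial_\infty T^*M$ is closed, subanalytic and isotropic, then $\Perf\Wr(T^*M,\Lambda)^{\mathrm{op}}\simeq\Sh_\Lambda(M)^c$. Here $\Sh_\Lambda(M)$ consists of the sheaves whose microsupport at infinity lies in $\Lambda$ \cite[Thm.~1.1]{GPS2}.
\end{enumerate}

The orbit $\Orb$ is simply connected and has $c_1=0$, so gradings involve no choice. For signs we use the background class $w_2(U\cdot H_0)\in H^2(\Orb;\mathbb Z/2)$, in agreement with the convention of (W3).

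Let $J$ be the complex structure of $\Orb$. Let $\Psi$ be an exhausting strictly plurisubharmonic function on $\Orb$ whose only critical points are its minima. Put $\lambda_\Psi=-d\Psi\circ J$. Its Liouville field $Z_\Psi$ is the gradient of $\Psi$ for the associated K\"ahler metric. The regular sublevel sets of $\Psi$ are Liouville domains with a common completion. The boundary at infinity is the space of nonconstant trajectories of $Z_\Psi$.

Let $f=f_H$. Call $(\Psi,f,c,\rho)$ \emph{admissible} if $c\ne0$ is a regular value of $f$, $\rho$ is a regular value of $\Psi$ on $f^{-1}(c)$, and
\begin{equation}\label{eq:adm}
Z_\Psi|f|>0\quad\text{on}\quad\{|f|\ge|c|,\ \Psi\le\rho\}.
\end{equation}
Then $F=f^{-1}(c)\cap\{\Psi\le\rho\}$ is a Liouville domain, possibly empty, and $Z_\Psi$ is nowhere tangent to it. A trajectory that leaves $F$ increases $|f|$ as long as $\Psi\le\rho$, so it never returns. Hence $F$ embeds in the boundary at infinity, and we obtain a Liouville pair. A smooth family of admissible data gives a deformation of Liouville pairs.

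For $\psi_0=\|x\|^2/4$ we have $d\lambda_{\psi_0}=\Omega$ and $Z_{\psi_0}=x^\top/2$. If $|c|>r\|H\|$, then $c\notin\Sigma(H)$, and \eqref{eq:adm} holds for every $\rho$ by \eqref{eq:euler}. So the original form $\Omega$ needs no correction.

\begin{lemma}\label{lem:bounded}
Let $\Gamma\subset G\times\C$ be a compact semialgebraic set on which $|c|>r\|g\cdot H\|$. The polar points for $g\cdot H$ on the fibre $f_{g\cdot H}^{-1}(c)$ are bounded, uniformly for $(g,c)\in\Gamma$.
\end{lemma}

\begin{proof}
If not, curve selection gives a semialgebraic $C^1$ curve $(g(t),c(t),x(t))$ of such data, for $0<t\le1$, with $\|x(t)\|\to\infty$ as $t\to0$. Write $\dot gg^{-1}=\ad A$. Bounded semialgebraic curves have finite length, so $\|A\|+|\dot c|$ is integrable. Differentiating $\langle g\cdot H,x\rangle=c$ gives
\[
\dot c=df_{g\cdot H}(\dot x-[A,x])=\nu\,\Her(\dot x-[A,x],x).
\]
By \eqref{eq:polar} we have $|\nu|^{-1}\le C\|x\|^2$. Hence $|\frac{d}{dt}\log\|x\||\le C'(\|A\|+|\dot c|)$, and $x(t)$ stays bounded. This is a contradiction.
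\end{proof}

\begin{definition}\label{def:FS}
Choose $|c|>r\|H\|$, and choose $R$ larger than the norms of all polar points on $f_H^{-1}(c)$. Put $F=f_H^{-1}(c)\cap\{\|x\|\le R\}$, and give $\Orb$ the form $\lambda_{\psi_0}$. The \emph{Fukaya--Seidel category} of $f_H$ is
\[
\FS(\Orb,f_H)=\Perf\Wr(\Orb,F).
\]
\end{definition}

Since $G$ is connected, Lemma \ref{lem:bounded} shows that the deformation class of $(\Orb,F)$ is independent of $c$ and $R$, and depends only on the conjugacy class of $H$.

\subsection{Removing the nilpotent part}

The fibres of $f_H$ and $f_{H_s}$ can have different topology. We show that the difference is subcritical.

\begin{proposition}\label{prop:nil}
For every $H\in\fg$ we have $\FS(\Orb,f_H)\simeq\FS(\Orb,f_{H_s})$.
\end{proposition}

\begin{proof}
After conjugation, $H=S+E$ with $S\in\fh$ and $E\in\fl=\fz(S)$ nilpotent. Assume that $E\ne0$. Include $E$ in an $\mathfrak{sl}_2$-triple in $\fl$, and conjugate the corresponding $\mathfrak{su}(2)$ into $\fu\cap\fl$. Then $h=[E,E^*]$ satisfies $[h,E]=2E$ and $[h,S]=0$. For $0<\epsilon\le1$, the element $H_\epsilon=S+\epsilon E$ is conjugate to $H$. Since $S$ and $E$ are orthogonal, $\|H_\epsilon\|\le\|H\|$. Put $c=10r\|H\|$, and let $X_\epsilon=f_{H_\epsilon}^{-1}(c)$ for $0\le\epsilon\le1$. These fibres have complex dimension $n=2N-1$.

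\smallskip
\emph{Step 1: distant polar points.} The set $\Sigma(S)$ lies in the disc of radius $c/10$ about $0$. By \eqref{eq:polar} and Lemma \ref{lem:slice}, there are $\epsilon_0>0$ and $R>r$ such that $|f_S(x)|\le c/5$ at every polar point $x\in X_\epsilon$ with $\epsilon\le\epsilon_0$ and $\|x\|\ge R$. At such a point
\begin{equation}\label{eq:w}
|\epsilon f_E(x)-c|\le c/5 .
\end{equation}
Decrease $\epsilon_0$ so that $\epsilon_0\|E\|R<4c/5$. Then $X_0$ has no polar points with $\|x\|\ge R$, and no $X_\epsilon$ with $\epsilon\le\epsilon_0$ has a polar point with $\|x\|=R$. Thus the domains $F_\epsilon=X_\epsilon\cap\{\|x\|\le R\}$ give a deformation of Liouville pairs, and $F_0$ defines $\FS(\Orb,f_S)$.

\smallskip
\emph{Step 2: their index.} Fix $\epsilon=\epsilon_0$, and let $x\in X_\epsilon$ be polar with $\|x\|>R$. Then
\[
\nu\,\Her([h,x],x)=df_{H_\epsilon}([h,x])=\langle[H_\epsilon,h],x\rangle=-2\epsilon f_E(x).
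\]
By \eqref{eq:polar} and \eqref{eq:w}, both $\nu$ and $f_E(x)$ have argument in $(-\pi/4,\pi/4)$. So the real number $\Her([h,x],x)$ is negative:
\begin{equation}\label{eq:neg}
\|[E^*,x]\|^2-\|[E,x]\|^2=\Her([h,x],x)<0 .
\end{equation}

The second order term of $\|\cdot\|^2$ on $X_\epsilon$ at $x$ is $\|v\|^2+\Re B(v,v)$. Here $B=\Her(\mathrm{II},x)$ is a complex symmetric form, and $\mathrm{II}$ is the second fundamental form of $X_\epsilon\subset\fg$. The linear vector field $y\mapsto[E,y]$ is tangent to $X_\epsilon$, and $x$ is normal to $X_\epsilon$. So for $\xi=[E,x]$ and $v\in T_xX_\epsilon$ we have
\[
B(v,\xi)=\Her([E,v],x)=\Her(v,[E^*,x]).
\]
By \eqref{eq:neg}, the functional $B(\cdot,\xi)$ has norm less than $\|\xi\|$. In a suitable unitary basis, $B=\sum_{j=1}^n\sigma_jz_j^2$ with all $\sigma_j\ge0$. It follows that some $\sigma_j$ is less than $1$. The second order term has eigenvalues $1\pm\sigma_j$, so at least $n+1$ of its $2n$ eigenvalues are positive.

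\smallskip
\emph{Step 3: stop removal.} Choose $R'>R$ so that $F'=X_\epsilon\cap\{\|x\|\le R'\}$ defines $\FS(\Orb,f_{H_\epsilon})\simeq\FS(\Orb,f_H)$. Make a $C^2$-small perturbation of $\psi_0$, supported in $\{R<\|x\|<R'\}$, so that its restriction to $X_\epsilon$ is Morse in this region. Admissibility is an open condition, so this deforms the pairs given by $F_\epsilon$ and $F'$. By Step 2, the critical points in the region have index at most $n-1$. A point of $\operatorname{core}F'\setminus\operatorname{core}F_\epsilon$ lies on the stable manifold of one of them. Now (W1) and (W2) give
\[
\Wr(\Orb,F')\simeq\Wr(\Orb,F_\epsilon)\simeq\Wr(\Orb,F_0).\qedhere
\]
\end{proof}

\subsection{Reduction to real parameters}

\begin{proposition}\label{prop:real}
For $H_0,H\in\fh$, the deformation class of the pair $(\Orb(H_0),F)$ depends only on the centralisers of $H_0$ and $H$.
\end{proposition}

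\begin{proof}
The elements of $\fh$ with a given centraliser form the complement of finitely many complex hyperplanes in a vector space. So two choices of parameters are joined by a smooth path $(H_0(t),H(t))$ with constant centralisers. By \eqref{eq:bundle}, the orbits form a smooth family on which $\|x\|$ is proper. Take $c\ge1+\|H_0(t)\|\,\|H(t)\|$ for all $t$. Then $\dist(c,\Sigma(H(t)))\ge1$.

Cover the path by finitely many of the balls of Lemma \ref{lem:slice}, and apply that lemma with $S=H(t)$. Together with \eqref{eq:polar}, it gives $1\le C/\|x\|$ at every polar point of large norm on $f_{H(t)}^{-1}(c)$, uniformly in $t$. Hence one value of $R$ works for all $t$.
\end{proof}

Every parabolic subalgebra containing $\fh$ is the sum of the nonnegative eigenspaces of $\ad y$ for some $y\in\fh_\R$. So in proving Theorem \ref{thmB} we may assume that
\begin{equation}\label{eq:real}
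H_0,H\in\fh_\R,\qquad \fp=\bigoplus_{\ell\ge0}\ker(\ad H_0-\ell),\qquad \mathfrak q=\bigoplus_{\ell\ge0}\ker(\ad H-\ell).
\end{equation}

\section{The core of the fibre}\label{sec:core}

Throughout this section we assume \eqref{eq:real}, and we write $f=f_H=p+iq$ with $p$ and $q$ real.

\subsection{A second K\"ahler potential}

Put $(\cdot,\cdot)=-\langle\cdot,\cdot\rangle$ on $\fu$. Nahm's equations for $T=(T_0,T_1,T_2,T_3)\colon[0,\infty)\to\fu^4$ are
\[
\dot T_1+[T_0,T_1]+[T_2,T_3]=0
\]
and its cyclic permutations in $1,2,3$. Consider the solutions that converge exponentially to $(0,-iH_0,0,0)$. Let $\mathcal M$ be their quotient by the $U$-valued gauge transformations that equal $1$ at $t=0$ and converge exponentially to an element centralising $H_0$. Put
\[
x=i\bigl(T_1(0)+iT_2(0)\bigr),\qquad \beta=i\bigl(T_2(0)+iT_3(0)\bigr).
\]
The next theorem is due to Kronheimer \cite{Kr} for regular $H_0$, and to Biquard \cite{Biq} and Kovalev \cite{Ko} in general. See also \cite[\S2]{Bie}.

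\begin{theorem}\label{thm:KBK}
\begin{enumerate}
\item $\mathcal M$ is a manifold. Its tangent space at $T$ consists of the exponentially decaying solutions $\xi$ of the linearised equations that satisfy $\dot\xi_0+\sum_{j=0}^3[T_j,\xi_j]=0$. The $L^2$ metric is hyperk\"ahler. Its complex structures $I_1,I_2,I_3$ are given by quaternionic multiplication on $\fu^4=\fu\otimes\mathbb H$, and we denote the K\"ahler forms by $\omega_1,\omega_2,\omega_3$.
\item The map $x\colon(\mathcal M,I_3)\to\Orb(H_0)$ is a biholomorphism.
\item There is a biholomorphism $(\mathcal M,I_1)\cong T^*\F=G\times_P\fn$ under which $\beta$ is the moment map $[g,y]\mapsto g\cdot y$, and $\omega_2+i\omega_3$ is a constant multiple of the canonical form.
\end{enumerate}
\end{theorem}

We identify $\Orb$, $\mathcal M$ and $T^*\F$ accordingly. Define
\[
\psi_1=\frac12\int_0^\infty\bigl(\|T_2\|^2+\|T_3\|^2\bigr)\,dt,\qquad Z=\nabla\psi_1,\qquad Y=\nabla p .
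\]
The gradients, and the norm $|\cdot|$ of tangent vectors, refer to the hyperk\"ahler metric. That $\psi_1$ is a K\"ahler potential is an instance of a general fact from \cite{HKLR}. What we need in addition are the estimates in items (3) and (4) below.

\begin{proposition}\label{prop:hk}
The function $\psi_1$ is exhausting and strictly plurisubharmonic on $\Orb$. The form $\lambda_{\psi_1}$ is the canonical Liouville form of $T^*\F$, and $Z=Z_{\psi_1}$ is the Euler field. Moreover, for some constant $C$:
\begin{enumerate}
\item $\|x\|^2=r^2+\|\beta\|^2$ and $q=\Re\langle H,\beta\rangle$;
\item $Z\beta=\beta$ and $Y\beta=[H,\beta]$;
\item $|Zp-p|\le r\|H\|$;
\item $\|[H,\beta]\|^2\le C\|x\|\,|Y|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\langle x,x\rangle=r^2$, and $\langle\beta,\beta\rangle=0$ because $\beta$ is nilpotent. So $\|T_1(0)\|^2-r^2=\|T_2(0)\|^2=\|T_3(0)\|^2$, and (1) follows.

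Pass to the gauge $T_0=0$, in which $T_1(\infty)$ is a $U$-conjugate of $-iH_0$. Define
\[
\mathcal Dv=\ddot v+\sum_{j=1}^3[T_j,[T_j,v]] .
\]
If $\mathcal Dv=0$, then $\frac12(\|v\|^2)''=\|\dot v\|^2+\sum_j\|[T_j,v]\|^2\ge0$. So a bounded solution has nonincreasing norm. Nahm's equations give $\mathcal DT_j=0$, and therefore $\|T_j(t)\|\le\|x\|$ for all $t$. In particular $\|\dot T_2\|\le C\|x\|^2$. Thus $\|T_2\|\ge\|T_2(0)\|/2$ on an interval of length $\|T_2(0)\|/(2C\|x\|^2)$. By (1), $\psi_1$ is exhausting.

The coefficients of $\mathcal D$ converge exponentially. By the asymptotic theory of linear systems \cite[Ch.~3, \S8]{CL}, there is a space of dimension $\dim\fu$ of solutions of $\mathcal Dv=0$ for which $v$ converges exponentially to an element commuting with $T_1(\infty)$, and $\dot v$ decays exponentially. Evaluation at $0$ is injective on this space, hence bijective. For $A\in\fu$, let $v_A$ be the solution with $v_A(0)=A$. Then $\|v_A(\infty)\|\le\|A\|$.

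For any path $v$ with these asymptotics and $v(0)=A$, put
\begin{align*}
y_1&=([T_1,v],\,-\dot v,\,[T_3,v],\,-[T_2,v]),\\
y_2&=([T_2,v],\,-[T_3,v],\,-\dot v,\,[T_1,v]),\\
y_3&=([T_3,v],\,[T_2,v],\,-[T_1,v],\,-\dot v).
\end{align*}
Pair the $j$-th linearised equation with $v$ and integrate by parts. For every tangent vector $\xi$ this gives
\begin{equation}\label{eq:parts}
(A,\xi_j(0))=\int_0^\infty(y_j,\xi)\,dt .
\end{equation}
Taking $v=e^{-\|x\|t}A$, we have $\|y_j\|_{L^2}^2\le C\|x\|\,\|A\|^2$. Hence
\begin{equation}\label{eq:dbeta}
\|d\beta(\xi)\|^2\le C\|x\|\,|\xi|^2 .
\end{equation}

Now take $v=v_A$. The infinitesimal gauge transformation
\[
y_0=(-\dot v,[v,T_1],[v,T_2],[v,T_3])
\]
is a tangent vector, because $\mathcal Dv=0$. So $y_j=I_jy_0$ is a tangent vector too. By \eqref{eq:parts} it is the gradient of the function $\mu_j^A=(A,T_j(0))$. Therefore $Z\mu_j^A=d\psi_1(y_j)$. Using Nahm's equations we obtain
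\[
Z\mu_2^A=-\int_0^\infty\bigl((T_2,\dot v)+(\dot T_2,v)\bigr)dt=\mu_2^A,
\]
and in the same way $Z\mu_3^A=\mu_3^A$. Thus $Z\beta=\beta$. Since $\mathcal D(tT_1)=2\dot T_1$, Green's formula gives
\begin{align*}
Z\mu_1^A&=-2\int_0^\infty(v,\dot T_1)\,dt=-\Bigl[(v,T_1+t\dot T_1)-(\dot v,tT_1)\Bigr]_0^\infty\\
&=\mu_1^A-(v(\infty),T_1(\infty)).
\end{align*}
For $A=-iH$ we have $p=\mu_1^A$, and (3) follows. In this case $Y=y_1$. Evaluating $y_1$ at $t=0$ gives $Y\beta=[H,\beta]$, which completes (2). Item (4) is \eqref{eq:dbeta} with $\xi=Y$.

The moment map $\beta$ is generically finite onto its image, so it is an immersion on a dense open set. Hence $Z\beta=\beta$ forces $Z$ to be the Euler field. Finally, $\lambda_{\psi_1}=-d\psi_1\circ I_3=\iota_Z\omega_3$. By Theorem \ref{thm:KBK}(3), this is the real part of a nonzero multiple of the holomorphic tautological form. It is thus the canonical form for a real-linear identification of the holomorphic and real cotangent bundles, which preserves conormal bundles of complex submanifolds. In particular $d\lambda_{\psi_1}=\omega_3$, so $\psi_1$ is strictly plurisubharmonic and $Z_{\psi_1}=Z$.
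\end{proof}

By (1), (2) and (3) we have $Zq=q$, and
\begin{equation}\label{eq:euler1}
|Zf-f|\le r\|H\| .
\end{equation}

\subsection{The Liouville flow of the fibre}

Fix a real number $c>r\|H\|$ and put $X_c=f^{-1}(c)$. If $H=0$ the fibre is empty and this subsection is not needed, so assume that $H\ne0$. Let $\ell_0$ be the least positive eigenvalue of $\ad H$. The nilradical $\fn_Q$ of $\mathfrak q$ is the sum of the positive eigenspaces. It is the annihilator of $\mathfrak q$, so
\[
\Lambda_Q=\beta^{-1}(\fn_Q).
\]

The Liouville field $\bar Z$ of $\lambda_{\psi_1}|_{X_c}$ is the orthogonal projection of $Z$ to $X_c$. On $X_c$ we have $Zq=q=0$, and $\nabla p$ is orthogonal to $\nabla q$. So
\begin{equation}\label{eq:Zbar}
\bar Z=Z-\kappa Y,\qquad \kappa=\frac{Zp}{|Y|^2},\qquad 0<Zp\le2c,\qquad \bar Z\beta=\beta-\kappa[H,\beta].
\end{equation}

\begin{lemma}\label{lem:lyap}
Outside a compact subset of $X_c$ we have $\bar Z\psi_0>0$ and $\bar Z\psi_1>0$.
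\end{lemma}

\begin{proof}
Decomposing $\beta$ into eigenvectors of $\ad H$ gives $\Her([H,\beta],\beta)\le\ell_0^{-1}\|[H,\beta]\|^2$. By \eqref{eq:Zbar} and Proposition \ref{prop:hk}(4),
\[
\tfrac12\bar Z\|\beta\|^2\ge\|\beta\|^2-2c\,\ell_0^{-1}C\|x\| .
\]
Since $\|x\|^2=r^2+\|\beta\|^2$, we get $\bar Z\psi_0>0$ for large $\|x\|$. There $\bar Z\ne0$, so $\bar Z\psi_1=|\bar Z|^2>0$.
\end{proof}

\begin{proposition}\label{prop:core}
For large $\rho$, the core of $X_c\cap\{\psi_1\le\rho\}$ is $X_c\cap\Lambda_Q$. Its image in $\partial_\infty T^*\F$ is $\partial_\infty\Lambda_Q$.
\end{proposition}

\begin{proof}
We first show that $p\to+\infty$ at infinity on $\Lambda_Q$. As $Y\beta=[H,\beta]$ and $\beta$ is proper, the backward flow of $Y$ is defined for all time on $\Lambda_Q$. It preserves $\Lambda_Q$ and shrinks $\beta$ exponentially. On $\Lambda_Q$ we have $\|[H,\beta]\|\ge\ell_0\|\beta\|$. So there is $\epsilon>0$ such that, on $\Lambda_Q\cap\{\|\beta\|\ge1\}$,
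\[
Yp=|Y|^2\ge\frac{\|[H,\beta]\|^2}{C\|x\|}\ge\epsilon\|[H,\beta]\|\ge\epsilon\,Y\|\beta\| .
\]
Flowing back to the compact set $\{\|\beta\|=1\}$ gives $p\ge\epsilon\|\beta\|-C'$ on $\Lambda_Q$, for a constant $C'$.

It follows that $X_c\cap\Lambda_Q$ is compact. By \eqref{eq:Zbar} it is invariant under $\bar Z$, so it lies in the core when $\rho$ is large. Conversely, suppose that $\beta$ has a nonzero component in an eigenspace of $\ad H$ with eigenvalue $\ell\le0$. Since $\kappa>0$, this component grows at least like $e^t$ along $\bar Z$. Such a point is not in the core.

Finally, $q=\Re\langle H,\beta\rangle$ vanishes on $\Lambda_Q$. Along each ray of $\Lambda_Q$, the function $p$ starts from a value at most $r\|H\|<c$ on the zero section and tends to $+\infty$. So every ray meets $X_c$.
\end{proof}

\subsection{Deforming the symplectic form}

\begin{proposition}\label{prop:deform}
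For large $\rho$, the data $(\psi_0,f,c,\rho)$ and $(\psi_1,f,c,\rho)$ are admissible, and they are joined by a path of admissible data.
\end{proposition}

\begin{proof}
Put $\psi_s=(1-s)\psi_0+s\psi_1$. To keep \eqref{eq:adm} along the path, we use the usual device of adding a convex function of $|f|^2$; compare \cite[\S2]{Je}. Choose a smooth convex function $\chi\colon[0,\infty)\to[0,\infty)$ that vanishes on $[0,r^2\|H\|^2]$ and has $\chi'>0$ beyond that interval. For $K\ge0$ put
\[
\Psi=\psi_s+K\chi(|f|^2),\qquad \rho_K=\rho+K\chi(c^2).
\]
Then $\Psi$ is exhausting and strictly plurisubharmonic.

Each of $\psi_0$, $\psi_1$ and $\chi(|f|^2)$ takes its minimum at every point of the zero section $U\cdot H_0$. Off the zero section we have $Z\psi_0=\|\beta\|^2/2>0$ and $Z\psi_1>0$. Also $Z\chi(|f|^2)\ge0$, by \eqref{eq:euler1}. So the only critical points of $\Psi$ are its minima.

On $X_c$ we have $\Psi-\rho_K=\psi_s-\rho$. By Lemma \ref{lem:lyap}, if $\rho$ is large, then $\rho_K$ is a regular value of $\Psi|_{X_c}$ for all $s$ and $K$.

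It remains to check \eqref{eq:adm}. The relevant set is contained in the compact set $\{|f|\ge c,\ \psi_s\le\rho\}$, which does not depend on $K$. Let $g$ be the metric of $\psi_s$, and let $m\ge0$ be the Laplacian of $z\mapsto K\chi(|z|^2)$, evaluated at $f$. The metric of $\Psi$ is $g+m\Re(df\otimes\overline{df})$, and $d\Psi=d\psi_s+2K\chi'\Re(\bar f\,df)$. So $Z_\Psi-Z_{\psi_s}$ is $g$-dual to $\Re(\bar w\,df)$, where $w=2K\chi'f-m\,df(Z_\Psi)$. Applying $df$ gives
\[
(1+m|df|_g^2)\,df(Z_\Psi)=df(Z_{\psi_s})+2K\chi'\,|df|_g^2\,f .
\]
Thus $Z_\Psi|f|$ has the sign of
\[
\Re\bigl(\bar f\,df(Z_{\psi_s})\bigr)+2K\chi'\,|df|_g^2\,|f|^2 .
\]
For $s=0$ and $s=1$ this is positive for all $K\ge0$, by \eqref{eq:euler} and \eqref{eq:euler1}. Since $df\ne0$ where $|f|\ge c$, compactness gives a $K_0$ for which it is positive for all $s\in[0,1]$. Now let $(s,K)$ run along the segments
\[
(0,0)\to(0,K_0)\to(1,K_0)\to(1,0).\qedhere
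\]
\end{proof}

\section{The Fukaya--Seidel category}\label{sec:FS}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $H$ be semisimple. By Lemma \ref{lem:bounded} and Proposition \ref{prop:real}, we may assume \eqref{eq:real}. Proposition \ref{prop:deform} deforms $(\Orb,F)$ to the pair defined by $\psi_1$. By Proposition \ref{prop:hk} the ambient Liouville manifold of this pair is $T^*\F$. By Proposition \ref{prop:core} the core of its hypersurface is $\partial_\infty\Lambda_Q$. When $H=0$ both of these sets are empty. This proves (1).

For (2), Proposition \ref{prop:nil} allows us to assume that $H$ is semisimple. The set $\Lambda_Q$ is closed, algebraic and Lagrangian. So (1), (W1) and (W3) give
\[
\FS(\Orb,f_H)^{\mathrm{op}}\simeq\Perf\Wr(T^*\F,\partial_\infty\Lambda_Q)^{\mathrm{op}}\simeq\Sh_{\partial_\infty\Lambda_Q}(\F)^c .
\]
The finitely many $Q$-orbits form a Whitney stratification of $\F$. A sheaf has microsupport in the union of the conormal bundles of such a stratification exactly when it is locally constant along the strata; see \cite[\S4]{GPS2} and \cite[Prop.~8.4.1]{KS}. Hence the last category is $\Sh_{(Q)}(\F)^c$.
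\end{proof}

\begin{corollary}\label{corO}
Let $H$ be regular semisimple. Then $\FS(\Orb(H_0),f_H)$ is equivalent to the category $D^b_{(B)}(G/P;\Bbbk)$ of complexes with perfect stalks that are constructible for the Schubert stratification. For $\Bbbk=\C$, its homotopy category is equivalent to $D^b(\mathscr O_0^\fp)$.
\end{corollary}

\begin{proof}
Here $Q=B$ is a Borel subgroup. Its orbits $j_w\colon C_w\to\F$ are affine spaces, so the sheaves $j_{w!}\Bbbk$ generate $\Sh_{(B)}(\F)$. Choose a finite triangulation refining the stratification. Sheaves constructible for the triangulation are modules over a finite poset, and among these the objects with perfect stalks are compact. They contain $\Sh_{(B)}(\F)$ as a full subcategory closed under direct sums. So the $j_{w!}\Bbbk$ are compact generators, and $\Sh_{(B)}(\F)^c$ is their thick closure $D^b_{(B)}(\F;\Bbbk)$. Verdier duality identifies this category with its opposite.

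For $\Bbbk=\C$, the category $D^b_{(B)}(\F;\C)$ is the bounded derived category of its perverse heart \cite[\S3.3]{BGS}. That heart is equivalent to $\mathscr O_0^\fp$ \cite[\S3.5]{BGS}.
\end{proof}

\begin{example}
For $\mathfrak{sl}(2,\C)$ we have $\F=\mathbb P^1$, and a nonzero $H$ is either regular semisimple or nilpotent.

In the first case the strata are a point and an affine line, with inclusions $i$ and $j$. Over $\mathbb Z$ the category is generated by the exceptional objects $i_*\mathbb Z$ and $j_!\mathbb Z[1]$. The morphisms from the first to the second are $H^*(S^1)=\mathbb Z\oplus\mathbb Z[-1]$, and there are none in the other direction. This agrees with the Floer-theoretic computation in \cite{BBGGS}.

In the second case $f_H$ has no critical points and $\Sigma(H)=\{0\}$. The fibre over $c\neq0$ is $\C$, while the fibre over $0$ is $\C\sqcup\C$. Here $Q=G$, and the Fukaya--Seidel category is the fully wrapped category $\Perf\Wr(T^*S^2)$.
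\end{example}

\end{document}
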